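\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theo}[subsection]{Theorem}
\newtheorem{lemm}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{coro}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[subsection]{Definition}
\newtheorem{rema}[subsection]{Remark}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\AAA{{\mathcal A}}
\def\BBB{{\mathcal B}}
\def\SSS{{\mathcal S}}
\def\Sy{{\mathfrak S}}
\def\Aut{{\rm Aut}}
\def\Out{{\rm Out}}
\def\Hom{{\rm Hom}}
\def\Irr{{\rm Irr}}
\def\PSL{{\rm PSL}}
\def\PSU{{\rm PSU}}
\def\PGL{{\rm PGL}}
\def\SL{{\rm SL}}
\def\Ce{{\rm C}}
\def\No{{\rm N}}
\def\Ze{{\rm Z}}
\def\wt{{\rm wt}}
\def\ab{{\rm ab}}

\title[Control of fusion and the character table]{Control of fusion and the character table.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
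We prove that, for every prime $p$, the character table of a finite group determines whether the normalizer of a Sylow $p$-subgroup $P$ controls $p$-fusion. When it does, the table also determines $\Ze(P)$ and $P/[P,P]$ up to isomorphism. This extends the theorem of Kimmerle--Sandling on abelian Sylow subgroups. The main step uses Egawa's characterization of Hamming graphs to read from the table the number of orbits of $P$ on the simple factors of a non-abelian chief factor.
\end{abstract}

\maketitle

\section*{Introduction}

Brauer's Problem 12 [Br] asks how much the character table of a finite group $G$ says about a Sylow $p$-subgroup $P$. Kimmerle--Sandling [KiSa] proved that it determines whether $P$ is abelian, and in that case the isomorphism type of $P$; see also [CaHe] for $p=2$ and [NST] for an explicit criterion. Less is known when $P$ is not abelian. The table determines whether $[P,P]$ or $\Ze(P)$ has index $p^2$ (Navarro--Sambale [NaSa]), and whether $P$ has maximal class or is minimal non-abelian (Moret\'o--Sambale [MoSa]). It is an open problem whether it determines $P/[P,P]$ or $\Ze(P)$, or even their orders. We refer to [Na], [NaSa] for these questions.

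The natural class containing the groups with abelian Sylow $p$-subgroups is that of the groups satisfying the conclusion of Burnside's fusion theorem. Let us call $G$ \emph{$p$-controlled} if $\No_G(P)$ controls $p$-fusion, that is,
$$A\leq P,\ g\in G,\ A^g\leq P\quad\Longrightarrow\quad g\in \Ce_G(A)\No_G(P).$$
This puts no restriction on $P$ itself. The class contains all $p$-solvable groups of $p$-length one and the simple groups of Lie rank one in characteristic $p$. For odd $p$ it also contains all groups with metacyclic Sylow $p$-subgroups [St].

We show in Theorem~\ref{Main} that the character table determines whether a finite group is $p$-controlled. Power maps are not assumed to be known. We then answer the questions on $P/[P,P]$ and $\Ze(P)$ for all $p$-controlled groups (Corollary~\ref{Cor}). For $P/[P,P]$ the result holds in a larger class (Theorem~\ref{Ab}). We do not settle these two questions for arbitrary finite groups; see Remark~\ref{Open}.

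The proof goes along a chief series. The difficulty is that the table of $G$ does not display the action of $P$ on a non-abelian chief factor, while one has to tell a permutation of the simple factors from a field automorphism. The first always destroys control of fusion and the second often does not. We deal with this in Section~2 by means of a theorem of Egawa [Eg] on distance-regular graphs. The classification of finite simple groups enters through the results quoted in 1.4, in particular the list of $p$-controlled simple groups due to Flores--Foote and Aschbacher.

\section{Notation and quoted results.}

\noindent{\bf 1.1. Groups.}
All groups are finite and $p$ is a fixed prime. The letter $P$ always denotes a Sylow $p$-subgroup of $G$. We write $X^\ab=X/[X,X]$, and $n_p$ for the $p$-part of an integer $n$. If $A$ is an abelian $p$-group, $\Omega_k(A)$ is the subgroup of elements of order dividing $p^k$. For $X\subseteq G$, we denote by $\widehat X\in\Z G$ the sum of the elements of $X$.

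\medskip

\noindent{\bf 1.2. Character tables.} (See [Is], Chapters 2, 3 and 8.)
Throughout, $G^*$ is a group with the same character table as $G$, and $P^*$ is a Sylow $p$-subgroup of $G^*$. So we are given bijections $\chi\mapsto\chi^*$ between irreducible characters and $K\mapsto K^*$ between conjugacy classes, with $\chi(K)=\chi^*(K^*)$. We extend the notation $X\mapsto X^*$ to unions of classes.

This map preserves cardinalities and inversion, and $\widehat K\mapsto\widehat{K^*}$ is a ring isomorphism $\Ze(\Z G)\to\Ze(\Z G^*)$. It induces an isomorphism between the lattices of normal subgroups, and $G/N$ and $G^*/N^*$ again have the same character table. By a theorem of Higman ([Is]~8.21), the orders of the elements of $K$ and of $K^*$ have the same prime divisors.

If $N$ is a non-abelian minimal normal subgroup of $G$, then $N^*$ is one of $G^*$, since its order is not a prime power. Moreover $\Ce_G(N)^*=\Ce_{G^*}(N^*)$, because $\Ce_G(N)$ is the largest normal subgroup meeting $N$ trivially.

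\medskip

\noindent{\bf 1.3. Fusion.}
A subgroup $A\leq P$ is \emph{strongly closed} if every $G$-conjugate of an element of $A$ which lies in $P$ lies in $A$. By [AKO]~I.4.6, the group $G$ is $p$-controlled if and only if $P$ has a central series consisting of strongly closed subgroups. In a $p$-controlled group, every characteristic subgroup of $P$ is strongly closed.

\medskip

\noindent{\bf 1.4. Simple groups.}
Let $L$ be a non-abelian simple group with Sylow $p$-subgroup $T\neq1$. We write $\PSL_n^\epsilon$ for $\PSL_n$ or $\PSU_n$ according as $\epsilon=1$ or $-1$.

\smallskip

(a) ([As]~15.6, based on [FlFo].) If $L$ is $p$-controlled, then one of the following holds: $T$ is abelian; $L$ is of Lie type of rank one in characteristic $p$; $L$ is sporadic and $p$ is odd; or $p=3$ and $L=G_2(q)$ with $3\nmid q$ and $q\not\equiv\pm1\pmod 9$.

\smallskip

(b) ([Wa].) If $p=2$ and $T$ is abelian, then $L$ is $\PSL_2(2^n)$, or $\PSL_2(q)$ with $q\equiv\pm3\pmod 8$, or $J_1$, or a Ree group ${}^2G_2(q)$.

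\smallskip

(c) (Artin--Tits, see [KLST]~\S5.) Two non-isomorphic simple groups of the same order are $A_8$ and $\PSL_3(4)$, or $B_n(q)$ and $C_n(q)$ with $n\geq3$ and $q$ odd. In the second pair, the outer automorphism groups have the same even order. For odd $p\nmid q$, the two groups have isomorphic Sylow $p$-subgroups [We]. For $p\mid q$, both have $T^\ab$ elementary abelian of order $q^n$ ([GLS]~\S3.3).

\smallskip

(d) ([GLS]~2.5.12 and 4.10.2; see also [Ma]~\S2.) Assume that $p$ is odd, that $L$ is of Lie type over the field with $q$ elements, that $p\nmid q$, and that $T$ is abelian. One possibility is
$$L=\PSL_3^\epsilon(q),\qquad p=3,\qquad (q-\epsilon)_3=3.\leqno({\rm E})$$
In all other cases, $p$ does not divide the order of the centre of the universal version $\widehat L$ of $L$, and a Sylow $p$-subgroup of $\Out(L)$ is generated by a field automorphism. Then write the order of $\widehat L$ in the usual form $q^d\prod_i\Phi_i(q)^{t_i}$, and let $e$ be the order of $q$ modulo $p$. The Sylow $p$-subgroups of $\widehat L$ are homocyclic of rank $t_e$ and exponent $\Phi_e(q)_p$. The same description holds for the groups of the same type over subfields.

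\medskip

\noindent{\bf 1.5. Hamming graphs.} (See [BCN]~\S9.2.)
The graph $H(m,n)$ has vertex set $\{1,\dots,n\}^m$, two vertices being adjacent when they differ in exactly one coordinate. It is distance-regular, with automorphism group $\Sy_n\wr\Sy_m$. Egawa's theorem [Eg] says that, for $n\neq4$, a distance-regular graph with the intersection numbers of $H(m,n)$ is isomorphic to $H(m,n)$.

\section{The simple factors of a minimal normal subgroup.}

In this section $N=L_1\times\dots\times L_m$ is a non-abelian minimal normal subgroup of $G$, with each $L_i$ isomorphic to a simple group $L$ of order $n$. For $x=x_1\cdots x_m$ with $x_i\in L_i$, let $\wt(x)$ be the number of indices $i$ such that $x_i\neq1$. Put
$$\SSS_j=\{x\in N\mid \wt(x)=j\},\qquad \SSS=\SSS_1 .$$
These are unions of classes of $G$. We join $x,y\in N$ when $yx^{-1}\in\SSS$. The resulting graph is $H(m,n)$, and the distance from $x$ to $y$ is $\wt(yx^{-1})$.

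\begin{prop}\label{Ham}
The group $N^*$ is a direct product of $m$ copies of a simple group $L^*$ of order $n$, and $\SSS_j^*$ is the set of its elements of weight $j$. Either $L^*\cong L$, or these two groups are $B_l(q)$ and $C_l(q)$ with $l\geq3$ and $q$ odd.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{Ham}]
The intersection numbers $a_j,b_j,c_j$ of $H(m,n)$ satisfy
$$\widehat\SSS\,\widehat{\SSS_j}=b_{j-1}\widehat{\SSS_{j-1}}+a_j\widehat{\SSS_j}+c_{j+1}\widehat{\SSS_{j+1}}.$$
By 1.2 the same relations hold for the sets $\SSS_j^*$, which partition $N^*$. Let $\Gamma$ be the graph on $N^*$ in which $x$ and $y$ are joined when $yx^{-1}\in\SSS^*$. The relations show that $\SSS_j^*$ is the sphere of radius $j$ around $1$, and that $\Gamma$ is distance-regular with the same intersection numbers. Since $n\geq60$, we may identify $\Gamma$ with $H(m,n)$.

The set $\SSS^*$ is stable under conjugation, so left multiplication embeds $N^*$ as a regular subgroup of $\Aut(\Gamma)=\Sy_n\wr\Sy_m$. An element $s\in\SSS^*$ sends every vertex to a neighbour. Suppose that its image in $\Sy_m$ is non-trivial, and so moves two indices $i,i'$. The proportion of vertices whose $i$-th coordinate is unchanged by $s$ is $1/n$, and likewise for $i'$. As $2/n<1$, some vertex is changed in both coordinates, a contradiction. So $s\in\Sy_n^m$. Again because $s$ sends every vertex to a neighbour, just one of its $m$ entries is non-trivial.

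Since $\SSS^*$ generates $N^*$, we get $N^*\leq\Sy_n^m$. Let $M_i$ be the intersection of $N^*$ with the $i$-th factor $\Sy_n$. It is normal in $N^*$. By the above and regularity, its non-trivial elements are exactly the $n-1$ neighbours of $1$ in the $i$-th direction. Hence $|M_i|=n$,
$$N^*=M_1\times\dots\times M_m,\qquad \SSS^*=\bigcup_i\,(M_i\setminus\{1\}).$$
In particular $N^*$ has at least as many simple factors as $N$. By symmetry it has exactly $m$, so the $M_i$ are simple. This proves the first assertion.

For the second one we use 1.4.(c). The pair $A_8$, $\PSL_3(4)$ is excluded by Higman's theorem applied to the classes in $\SSS$: the first group has elements of order $15$, while all elements of the second have prime power order.
\end{proof}

\begin{theo}\label{Orb}
The number of orbits of $P$ on the simple factors of $N$ equals the number of orbits of $P^*$ on the simple factors of $N^*$.
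\end{theo}

\begin{proof}[Proof of Theorem~\ref{Orb}]
By Proposition~\ref{Ham} and 1.2, it suffices to compute this number from the class sizes, the class multiplication constants and the weights of the classes of $G$ in $N$. We say that something is \emph{known} if it can be computed from these data. For instance, it is known whether two given classes contain elements at a given distance.

A \emph{colouring} is a map from $\{1,\dots,m\}$ to the set of classes of $G$ contained in $\SSS\cup\{1\}$. The group $G$ acts on colourings through its action on the $L_i$. To $x\in N$ we associate the colouring $c_x\colon i\mapsto x_i^G$. The map $x\mapsto c_x$ is $G$-equivariant. As $G$ is transitive on the $L_i$, its fibre over a colouring $c$ has cardinality
$$\prod_{i\,:\,c(i)\neq\{1\}}\frac{|c(i)|}{m}.\leqno(1)$$
For a class $K\subseteq\SSS$, let $n_K(x)$ be the number of indices to which $c_x$ gives the colour $K$. This is known, since
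$$n_K(x)=|\{s\in K\mid \wt(xs^{-1})=\wt(x)-1\}|.$$

For an orbit $\AAA$ of $G$ on colourings, put $N_\AAA=\{x\in N\mid c_x\in\AAA\}$. Let us call a \emph{step} a pair of adjacent elements $x,y$ with $n_K(x)=n_K(y)$ for all $K$. The two ends of a step have the same colouring. Conversely, two elements with the same colouring are connected by steps, changing one coordinate at a time. So the sets $N_\AAA$ are the classes of the equivalence relation generated by steps and $G$-conjugacy. They are therefore known, as unions of conjugacy classes. By (1), the length $|\AAA|$ of each orbit is known too.

Fix two distinct classes $K_1,K_2\subseteq\SSS$; they exist since $n$ is not a prime power. We identify a pair of subsets $I\subseteq J\subseteq\{1,\dots,m\}$ with the colouring equal to $K_1$ on $I$, to $K_2$ on $J\setminus I$, and to $\{1\}$ elsewhere. If $\AAA$ is the orbit of $(I,J)$, let $\AAA^-$ and $\AAA^+$ be the orbits of $(I,I)$ and $(J,J)$.

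These two operations are known. Indeed, let $x$ have colouring $(I,J)$, and let $y$ be at distance $|J\setminus I|$ from $x$ with $n_K(y)=0$ for all $K\neq K_1$. Then $y$ differs from $x$ at each index in $J\setminus I$, hence nowhere else. So $y\in N_{\AAA^-}$ if $n_{K_1}(y)=|I|$, and $y\in N_{\AAA^+}$ if $n_{K_1}(y)=|J|$. Elements $y$ of both kinds exist.

Consider now the sequences $\AAA_1,\dots,\AAA_t$ of orbits of pairs $I\subsetneq J$ such that
$$p\nmid|\AAA_i|\quad(1\leq i\leq t),\qquad \AAA_i^+=\AAA_{i+1}^-\quad(1\leq i<t).$$
The largest possible $t$ is known. We claim that it is the number $r$ of orbits of $P$ on $\{1,\dots,m\}$.

A maximal chain of $P$-stable subsets gives a sequence of length $r$. Conversely, take any sequence as above. Since $p\nmid|\AAA_1|$, some $(I_0,I_1)\in\AAA_1$ is fixed by $P$. Suppose that $i<t$ and that $(I_{i-1},I_i)\in\AAA_i$ is fixed by $P$. The orbit $\AAA_{i+1}$ contains a pair $(I_i,J)$. Its stabilizer lies in the stabilizer $G_{I_i}$ of $I_i$ and contains a Sylow $p$-subgroup of $G$. By Sylow's theorem in $G_{I_i}$, some $(I_i,I_{i+1})\in\AAA_{i+1}$ is fixed by $P$. We obtain a chain $I_0\subsetneq\dots\subsetneq I_t$ of $P$-stable subsets, so $t\leq r$.
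\end{proof}

\section{Control of fusion.}

\begin{defi}\label{Good}
A normal subgroup $N$ of $G$ is \emph{good} in $G$ if there is a series
$$1=Q_0\leq Q_1\leq\dots\leq Q_s=P\cap N$$
of strongly closed subgroups with $[Q_i,P]\leq Q_{i-1}$ for all $i\geq1$. A chief factor $N/M$ is \emph{good} if it is good in $G/M$.
\end{defi}

\begin{lemm}\label{Chief}
The group $G$ is $p$-controlled if and only if all factors of a given chief series are good.
\end{lemm}

\begin{proof}[Proof of Lemma~\ref{Chief}]
By 1.3, $G$ is $p$-controlled if and only if it is good in itself. So it suffices to show, for normal subgroups $M\leq N$, that $N$ is good in $G$ if and only if $M$ is good in $G$ and $N/M$ is good in $G/M$.

The intersection of a strongly closed subgroup with $M$ is strongly closed, and so is the preimage in $P$ of a strongly closed subgroup of $PM/M$. The image of a strongly closed subgroup $A$ is strongly closed as well. Indeed, if $a\in A$ and $a^g\in PM$, then $a^{gx}\in P$ for some $x\in M$ by Sylow's theorem, whence $a^g\in AM$. Taking intersections and images of a series gives one implication. Taking preimages and concatenating gives the other.
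\end{proof}

A chief factor of order prime to $p$ is always good. We turn to the other abelian ones.

\begin{prop}\label{Abel}
Let $V$ be a minimal normal $p$-subgroup of $G$. The following are equivalent.

{\rm(i)} $V$ is good in $G$.

{\rm(ii)} $P$ centralizes $V$.

{\rm(iii)} $|\Ce_G(y)|=|V|\cdot|\Ce_{G/V}(yV)|$ for every $p'$-element $y$ of ${\rm O}^{p'}(G)$.

\noindent In particular, $V$ is good in $G$ if and only if $V^*$ is good in $G^*$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{Abel}]
A strongly closed subgroup contained in $V$ is normal in $G$, so (i) and (ii) are equivalent.

Put $M={\rm O}^{p'}(G)$. Then (ii) says that $M$ centralizes $V$. For a $p'$-element $y$, coprime action gives $|\Ce_G(y)|=|\Ce_V(y)|\cdot|\Ce_{G/V}(yV)|$. So (iii) says that $M/\Ce_M(V)$ is a $p$-group. The two conditions are equivalent because $G/\Ce_G(V)$, being faithful and irreducible on $V$, has no non-trivial normal $p$-subgroup.

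The last assertion follows from (iii) and 1.2.
\end{proof}

For the non-abelian factors we single out a class of simple groups.

\begin{defi}\label{Field}
A non-abelian simple group $L$ is of \emph{field type} if $p$ is odd and divides both $|L|$ and $|\Out(L)|$, the group $L$ is of Lie type in characteristic different from $p$, its Sylow $p$-subgroups are abelian, and we are not in case (E) of 1.4.(d).
\end{defi}

\begin{lemm}\label{Frob}
Let $L$ be of field type. Then $\Aut(L)$ has a Sylow $p$-subgroup $T\rtimes\langle\phi\rangle$, where $T\leq L$ is homocyclic of exponent $p^a$ and $\phi$ has order $p^f<p^a$. If $\psi\in\langle\phi\rangle$ has order $p^j$, then $\psi$ acts on $T$, written additively, as $1+p^{a-j}u$ for some automorphism $u$ of $T$.
\end{lemm}

\begin{proof}[Proof of Lemma~\ref{Frob}]
We use 1.4.(d) and its notation. Let $\phi$ be a field automorphism, of order $p^f$, generating a Sylow $p$-subgroup of $\Out(L)$. Write $q=q_0^{p^f}$. Then $\Ce_{\widehat L}(\phi)$ is the group of the same type over the field with $q_0$ elements.

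Since $q\equiv q_0\pmod p$, both have order $e$ modulo $p$. Put $p^a=\Phi_e(q)_p=(q^e-1)_p$. As $p$ is odd, $\Phi_e(q_0)_p=p^{a-f}>1$. The centre of $\widehat L$ is a $p'$-group, so a Sylow $p$-subgroup $T_0$ of $\Ce_L(\phi)$ is homocyclic of rank $t_e$ and exponent $p^{a-f}$.

Choose a Sylow $p$-subgroup $T\rtimes\langle\phi\rangle$ of $L\langle\phi\rangle$ containing $T_0\times\langle\phi\rangle$. Then $T\cong(\Z/p^a\Z)^{t_e}$ and $\Ce_T(\phi)=T_0=p^fT$. Hence $\phi=1+p^{a-f}u$ with $u$ invertible. The formula for the powers of $\phi$ follows from the binomial theorem, since $p$ is odd and $a-f\geq1$.
\end{proof}

\begin{prop}\label{NonAb}
Let $N=L_1\times\dots\times L_m\cong L^m$ be a non-abelian minimal normal subgroup of $G$. Assume that $\Ce_G(N)=1$ and that $p$ divides $|L|$. Then $N$ is good in $G$ if and only if one of the following holds.

{\rm(i)} $L$ is $p$-controlled and $p\nmid|G:N|$.

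{\rm(ii)} $L$ is of field type and $P$ normalizes every $L_i$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{NonAb}]
Put $Q=P\cap N=T_1\times\dots\times T_m$, with $T_i=P\cap L_i$.

Assume (i). Then $N$ is $p$-controlled, as one sees by taking products of central series in 1.3. We have $P=Q$ and $G=N\No_G(P)$, so $G$ is $p$-controlled and $N$ is good.

Assume (ii). Then $Q$ is abelian, and the subgroups $\Omega_k(Q)$ are strongly closed. By Lemma~\ref{Frob}, $P$ centralizes their successive quotients. So $N$ is good.

\smallskip

Conversely, assume that $N$ is good, with a series $(Q_k)$ as in Definition~\ref{Good}. Intersecting the series with $L_1$ shows that $L$ is $p$-controlled.

The group $\No_G(Q)$ normalizes each $Q_k$. Let $X$ be its normal subgroup of elements acting trivially on all $Q_k/Q_{k-1}$. Then $P\leq X$ and $X/\Ce_G(Q)$ is a $p$-group, so $X\cap N=Q\Ce_N(Q)$. Since $[\No_N(Q),P]\leq X\cap N$, we get that
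$$P\ \text{ centralizes }\ \No_N(Q)/Q\Ce_N(Q)=W_1\times\dots\times W_m,\leqno(2)$$
where $W_i=\No_{L_i}(T_i)/T_i\Ce_{L_i}(T_i)$. If $W_i$ were trivial, then $T_i$ would control its own fusion in $L_i$, and $L_i$ would be $p$-nilpotent by Frobenius' theorem. So $W_i\neq1$, and (2) implies that $P$ normalizes every $L_i$.

Suppose that $p$ divides $|G:N|$ and that $L$ is not of field type. It remains to derive a contradiction. Since $\Ce_G(N)=1$, the image of $P$ in $\Out(L_i)$ is non-trivial for some $i$. We go through 1.4.(a) and (b).

The prime $p$ does not divide $|\Out(L)|$ in the following cases: $p$ is odd and $L$ is alternating, sporadic or the Tits group; $p=2$ and $L$ is $J_1$ or ${}^2G_2(q)$; $p=3$ and $L$ is the group $G_2(q)$ of 1.4.(a), since $q$ is then not a cube. Three cases are left.

\smallskip

\emph{Case 1: $L$ is $\PSL_2(q)$, $\PSU_3(q)$, ${}^2B_2(q)$ or ${}^2G_2(q)$, with $q$ a power of $p$.} (The group ${}^2G_2(3)'\cong\PSL_2(8)$ is of field type for $p=3$.) Here $W_i$ is cyclic, of order $(q-1)/(2,q-1)$, $(q^2-1)/(3,q+1)$, $q-1$, $q-1$ respectively, and $\Out(L_i)$ acts on it. An element of order $p$ of $\Out(L_i)$ generates a subgroup conjugate to one generated by an automorphism of the underlying field. The latter acts on $W_i$ by $w\mapsto w^b$, where $b^p=q$, or $b^p=q^2$ in the unitary case. We have $|W_i|\geq(b^2-1)/3$ and $|W_i|>1$, so $|W_i|>b-1$. The action is therefore non-trivial, contrary to (2).

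\smallskip

\emph{Case 2: $p=2$ and $L=\PSL_2(q)$ with $q\equiv\pm3\pmod8$.} Then $q$ is not a square, so $P$ induces on $L_i$ a Sylow $2$-subgroup of $\PGL_2(q)$. In that group the normalizer of $T_i$ is $\Sy_4$. So $P$ does not centralize the group $W_i$ of order $3$.

\smallskip

\emph{Case 3: case {\rm(E)}.} Then $q$ is not a cube, so $P$ induces on $L_i$ a Sylow $3$-subgroup of $\PGL_3^\epsilon(q)$. In that group the normalizer of $T_i\cong(\Z/3\Z)^2$ is $T_i\rtimes\SL_2(3)$, and $W_i$ is the quaternion subgroup of $\SL_2(3)$. This contradicts (2) once more.
\end{proof}

\begin{theo}\label{Main}
Let $G$ and $G^*$ be finite groups with the same character table, and let $p$ be any prime. A chief factor of $G$ is good if and only if the corresponding chief factor of $G^*$ is good. In particular, $\No_G(P)$ controls $p$-fusion in $G$ if and only if $\No_{G^*}(P^*)$ controls $p$-fusion in $G^*$.
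\end{theo}

\begin{proof}[Proof of Theorem~\ref{Main}]
The second assertion follows from the first by Lemma~\ref{Chief}. For the first, we pass to quotients and use symmetry. It then suffices to show that if $N$ is a good minimal normal subgroup of $G$, then $N^*$ is good in $G^*$. By Proposition~\ref{Abel}, we may assume that $N\cong L^m$ is non-abelian of order divisible by $p$.

The quotient map $G\to G/\Ce_G(N)$ is injective on $N$. So $N$ is good in $G$ if and only if its image is good in $G/\Ce_G(N)$, and likewise for $G^*$. By 1.2 we may thus assume that $\Ce_G(N)$ and $\Ce_{G^*}(N^*)$ are trivial.

Let $L^*$ be as in Proposition~\ref{Ham}. We know that $L$ is $p$-controlled. If $L^*\not\cong L$, then 1.4.(a) shows that $L$ has abelian Sylow $p$-subgroups, so $p$ is odd and is not the defining characteristic. By 1.4.(c), in all cases $L^*$ is $p$-controlled, its Sylow $p$-subgroups are isomorphic to those of $L$, and it is of field type if $L$ is.

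We now apply Proposition~\ref{NonAb}. Condition (i) passes from $G$ to $G^*$ because $|G:N|=|G^*:N^*|$. Condition (ii) passes from $G$ to $G^*$ by Theorem~\ref{Orb}. So $N^*$ is good.
\end{proof}

\section{Application to the centre and the abelianization.}

The first result of this section does not use the classification.

\begin{prop}\label{Centre}
If $\Ze(P)$ and $\Ze(P^*)$ are strongly closed, then $\Ze(P)\cong\Ze(P^*)$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{Centre}]
Fix $k\geq1$. Let $X$ be the union of the classes of $G$ that have size prime to $p$ and consist of elements of order dividing $p^k$. Each of them meets $\Ze(P)$, so strong closure gives $X\cap P=A$, where $A=\Omega_k(\Ze(P))$.

Let $K$ be any class. The cyclic group of order $p^k$ acts by rotation on the $p^k$-tuples of elements of $K$ with product $1$. Its fixed points are the constant tuples $(x,\dots,x)$ with $x^{p^k}=1$. So $K\subseteq X$ if and only if the coefficient of $1$ in $\widehat K^{p^k}$ is prime to $p$. Hence $X^*$ is the analogous subset of $G^*$.

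Let $R$ be the ring of functions on the $p$-elements of $G$ spanned over $\Z_{(p)}$ by the irreducible characters. Let $\delta$ be the characteristic function of $X$. We claim that $|P:A|$ is the least power $c$ of $p$ with $c\delta\in R$.

If $c\delta\in R$, the scalar product of its restriction to $P$ with $1_P$ is $c/|P:A|$ and lies in $\Z_{(p)}$. Conversely, put $\pi=(1_P)^G$. Since $A$ is normal in $P$, the character $(1_A)^P$ is the restriction of $|P:A|\,\delta$, and therefore
$$(1_A)^G=|P:A|\,\delta\,\pi .$$
The values of $\pi$ on $p$-elements are integers congruent to $|G:P|$ modulo $p$. So, as an element of $R$, $\pi$ is a root of an integral polynomial with constant term prime to $p$, and it is invertible. This gives $|P:A|\,\delta\in R$ and proves the claim.

Thus $|\Omega_k(\Ze(P))|=|\Omega_k(\Ze(P^*))|$ for all $k$, and the two abelian groups are isomorphic.
\end{proof}

\begin{theo}\label{Ab}
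Assume that each factor of some chief series of $G$ is either good, or a power of a non-abelian simple group $L$ with $p\nmid|\Out(L)|$. Then $P^\ab\cong(P^*)^\ab$.
\end{theo}

\begin{proof}[Proof of Theorem~\ref{Ab}]
Fix $k\geq1$ and put $h(G)=|\Hom(P,\Z/p^k\Z)|$. It suffices to prove that $h(G)=h(G^*)$. Let $N$ be the first non-trivial term of the series and put $Q=P\cap N$. By induction, it is enough to compare the ratio
$$\rho=h(G)/h(G/N)$$
with its analogue for $G^*$. This ratio is the number of linear characters of $Q$ which extend to a linear character of $P$ of order dividing $p^k$. We may assume $Q\neq1$.

\smallskip

\emph{Suppose that $N$ is abelian.} By Proposition~\ref{Abel}, $P$ centralizes $N$ and $P^*$ centralizes $N^*$. The subgroup $N\cap[P,P]P^{p^k}$ is normal in $\Ce_G(N)\No_G(P)=G$, so $\rho$ is $1$ or $|N|$.

We decide between these by a standard Galois argument (compare [IsNa]). Let $\Delta$ be the Galois group of the cyclotomic field of order $p^k|G|$ over the one of order $p^k|G:P|$. It is a $p$-group, and a linear character of $P$ is fixed by $\Delta$ if and only if its order divides $p^k$. We claim that $\rho>1$ if and only if some $\Delta$-fixed $\chi\in\Irr(G)$ of degree prime to $p$ does not have $N$ in its kernel.

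Let $\mu$ be a $\Delta$-fixed linear character of $P$ which is non-trivial on $N$. Then $\mu^G$ is $\Delta$-fixed of degree prime to $p$. Hence it has a $\Delta$-fixed irreducible constituent of degree prime to $p$, and this constituent lies over $\mu_N\neq1$. Conversely, given $\chi$, its restriction to $P$ has a $\Delta$-fixed linear constituent $\mu$ for the same reason. By Clifford's theorem $\mu_N\neq1$. This proves the claim, and the condition in the claim is read from the table.

\smallskip

\emph{Suppose that $N\cong L^m$ is non-abelian.} Let $T$ and $T^*$ be Sylow $p$-subgroups of $L$ and $L^*$, and use bars for images in $G/\Ce_G(N)$. We show that $\overline P$ splits over $\overline Q$, and we compute $Q/[Q,P]$. Once $\overline P$ splits, every $P$-invariant linear character of $Q$ has an extension to $P$ of the same order, so that
$$\rho=|\Hom(Q/[Q,P],\Z/p^k\Z)|.$$
By Proposition~\ref{NonAb} there are three cases. By 1.4.(c), Proposition~\ref{Ham} and the proof of Theorem~\ref{Main}, whichever case holds for $G$ also holds for $G^*$.

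\smallskip

(a) \emph{$N$ is good and $p\nmid|\overline G:\overline N|$.} Then $\overline P=\overline Q$ and $Q/[Q,P]\cong(T^\ab)^m$. Moreover $T\cong T^*$.

\smallskip

(b) \emph{$p\nmid|\Out(L)|$.} A Sylow $p$-subgroup of $\Aut(N)=\Aut(L)\wr\Sy_m$ lies in $T\wr\Sy_m$. So, up to conjugacy, $\overline P=T^m\rtimes A$ with $A\leq\Sy_m$. Thus $Q/[Q,P]\cong(T^\ab)^r$, where $r$ is the number of orbits of $P$ on the simple factors. This number is the same for $G^*$ by Theorem~\ref{Orb}, and $T^\ab\cong(T^*)^\ab$ by 1.4.(c).

\smallskip

(c) \emph{$L$ is of field type and $P$ normalizes every $L_i$.} With the notation of Lemma~\ref{Frob} we have, up to conjugacy, $\overline P=T^m\rtimes A$ with $A\leq\langle\phi\rangle^m$. The $i$-th projection of $A$ maps onto a Sylow $p$-subgroup of the image in $\Out(L_i)$ of the normal subgroup $\bigcap_l\No_G(L_l)$. As $G$ is transitive on the $L_i$, these projections all have the same order $p^j$, which is the exponent of $A$. By Lemma~\ref{Frob},
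$$Q/[Q,P]\cong(T/p^{a-j}T)^m .$$
Now $A$ is an abelian Sylow $p$-subgroup of $\overline G/\overline N$, and the analogous statement holds for $G^*$. By Proposition~\ref{Centre} applied to these quotients, $j$ is the same for both groups. Finally $T\cong T^*$.

\smallskip

In each case the group $Q/[Q,P]$, and hence $\rho$, is the same for $G$ and $G^*$.
\end{proof}

\begin{coro}\label{Cor}
Let $G$ and $G^*$ be finite groups with the same character table. If $G$ is $p$-controlled, then so is $G^*$, and
$$\Ze(P)\cong\Ze(P^*),\qquad P/[P,P]\cong P^*/[P^*,P^*].$$
In particular, $P$ and $P^*$ have the same minimal number of generators.
\end{coro}

\begin{proof}[Proof of Corollary~\ref{Cor}]
By Theorem~\ref{Main}, $G^*$ is $p$-controlled. So both centres are strongly closed and Proposition~\ref{Centre} applies. By Lemma~\ref{Chief}, Theorem~\ref{Ab} applies too.
\end{proof}

When $P$ is abelian, $G$ is $p$-controlled by Burnside's theorem. The corollary then gives $P^*\cong P$, which is the result of [KiSa] recalled in the introduction.

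\begin{rema}\label{Open}
Two kinds of chief factors escape Theorem~\ref{Ab}. The first are the $p$-factors $V$ not centralized by $P$. For these one would have to read from the table the number of linear characters of $V$ that extend to a Sylow $p$-subgroup, and we do not know how to do this. The second are the factors $L^m$ that are not good and for which $p$ divides $|\Out(L)|$. There Theorem~\ref{Orb} gives the number of orbits of $P$, but not the outer automorphisms induced by their stabilizers.
\end{rema}

\section*{References.}

\begingroup
\parindent=0pt
\parskip=3pt

[As] M. Aschbacher, The generalized Fitting subsystem of a fusion system, \emph{Mem. Amer. Math. Soc.} {\bf 209} (2011), no.~986.

[AKO] M. Aschbacher, R. Kessar and B. Oliver, \emph{Fusion systems in algebra and topology}, London Math. Soc. Lecture Note Ser. 391, Cambridge University Press, 2011.

[Br] R. Brauer, Representations of finite groups, in \emph{Lectures on modern mathematics, Vol.~I}, Wiley, New York, 1963, 133--175.

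[BCN] A.E. Brouwer, A.M. Cohen and A. Neumaier, \emph{Distance-regular graphs}, Springer, Berlin, 1989.

[CaHe] A.R. Camina and M. Herzog, Character tables determine abelian Sylow $2$-subgroups, \emph{Proc. Amer. Math. Soc.} {\bf 80} (1980), 533--535.

[Eg] Y. Egawa, Characterization of $H(n,q)$ by the parameters, \emph{J. Combin. Theory Ser. A} {\bf 31} (1981), 108--125.

[FlFo] R.J. Flores and R.M. Foote, Strongly closed subgroups of finite groups, \emph{Adv. Math.} {\bf 222} (2009), 453--484.

[GLS] D. Gorenstein, R. Lyons and R. Solomon, \emph{The classification of the finite simple groups, Number 3}, Amer. Math. Soc., Providence, 1998.

[Is] I.M. Isaacs, \emph{Character theory of finite groups}, Academic Press, New York, 1976.

[IsNa] I.M. Isaacs and G. Navarro, New refinements of the McKay conjecture for arbitrary finite groups, \emph{Ann. of Math.} {\bf 156} (2002), 333--344.

[KLST] W. Kimmerle, R. Lyons, R. Sandling and D.N. Teague, Composition factors from the group ring and Artin's theorem on orders of simple groups, \emph{Proc. London Math. Soc.} {\bf 60} (1990), 89--122.

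[KiSa] W. Kimmerle and R. Sandling, Group-theoretic and group ring-theoretic determination of certain Sylow and Hall subgroups and the resolution of a question of R.~Brauer, \emph{J. Algebra} {\bf 171} (1995), 329--346.

[Ma] G. Malle, On the inductive Alperin--McKay and Alperin weight conjecture for groups with abelian Sylow subgroups, \emph{J. Algebra} {\bf 397} (2014), 190--208.

[MoSa] A. Moret\'o and B. Sambale, Groups with $2$-generated Sylow subgroups and their character tables, \emph{Pacific J. Math.} {\bf 323} (2023), 337--358.

[Na] G. Navarro, Character tables and Sylow subgroups revisited, in \emph{Group theory and computation}, Springer, Singapore, 2018, 197--206.

[NaSa] G. Navarro and B. Sambale, Characters, commutators and centers of Sylow subgroups, \emph{Represent. Theory} {\bf 27} (2023), 717--733.

[NST] G. Navarro, R. Solomon and P.H. Tiep, Abelian Sylow subgroups in a finite group, II, \emph{J. Algebra} {\bf 421} (2015), 3--11.

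[St] R. Stancu, Control of fusion in fusion systems, \emph{J. Algebra Appl.} {\bf 5} (2006), 817--837.

[Wa] J.H. Walter, The characterization of finite groups with abelian Sylow $2$-subgroups, \emph{Ann. of Math.} {\bf 89} (1969), 405--514.

[We] A.J. Weir, Sylow $p$-subgroups of the classical groups over finite fields with characteristic prime to $p$, \emph{Proc. Amer. Math. Soc.} {\bf 6} (1955), 529--533.

\endgroup

\end{document}
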